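\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sign}{sign}

\title{Deterministic Distributed Degree Splitting\\ in Almost Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that degree splitting can be solved in almost logarithmic time regardless of the degrees. We give a deterministic \LOCAL{} algorithm that runs in $O(\log n\cdot\log^* n)$ rounds and orients the edges of any graph so that in-degree and out-degree differ by $1$ at every odd-degree vertex and by at most $2$ at every even-degree vertex. The same holds for splitting the edges into red and blue. The best previous algorithm, due to Maus, Nolin and Schager, takes $O(\eps^{-1}\log n)$ rounds for discrepancy $\eps\cdot\deg(v)+2$, and hence $O(\Delta\log n)$ rounds for our guarantee. They asked whether the factor $\eps^{-1}$ can be improved. We replace it by $\log^* n$, which is the only remaining gap to the $\Omega(\log n)$ lower bound.

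More generally, for every $2\le D\le n$ we obtain discrepancy $D$ in $O(\log_D n\cdot\log^* n)$ rounds, while orientations with this discrepancy require $\Omega(\log_D n)$ rounds. Our main tool is a derandomization lemma that works with overlapping weighted clusters and needs no network decomposition. As applications, we obtain $k$-way splits with constant additive error and a faster algorithm for $(3/2+\eps)\Delta$-edge coloring.
\end{abstract}

\section{Introduction}

This paper determines the deterministic distributed complexity of degree splitting up to a factor of $\log^* n$.

\subparagraph{Model of computation.}
In the \LOCAL{} model~\cite{Lin92}, the vertices of a graph have unique $O(\log n)$-bit identifiers and communicate with their neighbors in synchronous rounds. Only the number of rounds is counted. Message size and local computation are unrestricted.

\subparagraph{Degree splitting.}
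A \emph{directed split} is an orientation of the edges. Its \emph{discrepancy} at a vertex is the absolute difference between in-degree and out-degree. An \emph{undirected split} is a red/blue coloring of the edges, and its discrepancy compares the red degree with the blue degree. Parity forces discrepancy at least $1$ at odd-degree vertices, and discrepancy $0$ takes $\Omega(n)$ rounds on even cycles. The natural target for a fast algorithm is therefore $1$ at odd degrees and $2$ at even degrees.

\subparagraph{What does precision cost?}
Merely avoiding sinks in a $\Delta$-regular graph takes $\Omega(\log_\Delta n)$ rounds deterministically~\cite{BFH16,CKP19}. Maus, Nolin and Schager~\cite{MNS26} achieve discrepancy $\eps\deg(v)+1$ at odd degrees and $\eps\deg(v)+2$ at even degrees in $O(\eps^{-1}\log n)$ rounds. They also show that mending a partial solution can require changes at distance $\Omega(\eps^{-1}\log(n/\Delta))$. Their Open Problem~I asks whether the factor $\eps^{-1}$ is necessary for general algorithms.

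\subsection{Our Contributions}

We show that this factor is not necessary.

\begin{theorem}\label{thm:main}
A directed split with discrepancy $1$ at every odd-degree vertex and at most $2$ at every even-degree vertex can be computed deterministically in $O(\log n\cdot\log^* n)$ rounds of \LOCAL{} on any $n$-vertex graph. So can an undirected split with these discrepancies.
\end{theorem}

This is the guarantee of~\cite{MNS26} with $\eps=0$, for which their algorithm takes $O(\Delta\log n)$ rounds. We also obtain a trade-off over the whole range of discrepancies.

\begin{theorem}\label{thm:tradeoff}
For every integer $2\le D\le n$, directed and undirected splits with discrepancy at most $D$ at every vertex can be computed deterministically in $O(\log_D n\cdot\log^* n)$ rounds of \LOCAL{}. In particular, $O(\log n)$ rounds suffice for discrepancy $2^{\log^* n}$.
\end{theorem}

On a $(D+1)$-regular graph, an orientation with discrepancy at most $D$ has no sink. The directed problem thus requires $\Omega(\log_D n)$ rounds~\cite{BFH16,CKP19}, and Theorem~\ref{thm:tradeoff} is within $O(\log^* n)$ of this bound for every $D$.

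\subparagraph{Implications for multi-way splitting and edge coloring.}
Theorem~\ref{thm:main} is a special case of a rounding theorem for arbitrary fractional edge values (Theorem~\ref{thm:rounding}), which has the following consequences.

\begin{corollary}\label{cor:multiway}
For every $k\ge2$, the edges of a graph can be partitioned deterministically in $O(\log k\cdot\log n\cdot\log^* n)$ rounds into $k$ parts such that every vertex $v$ has $\deg(v)/k\pm5$ edges in each part.
\end{corollary}

\begin{corollary}\label{cor:coloring}
For every $0<\eps\le1$, a $(3/2+\eps)\Delta$-edge coloring can be computed deterministically in $O(\log\Delta\cdot\log n\cdot\log^* n+\eps^{-2}\log n)$ rounds.
\end{corollary}

The first term of the corresponding bound in~\cite{MNS26} is $\eps^{-1}\log^2\Delta\cdot\log n$.

\subparagraph{Open Problem I: The last factor.}
We do not prove that $O(\log n)$ rounds suffice for Theorem~\ref{thm:main}. The factor $\log^* n$ can be lowered to $\log^* n/\log\log^* n$ (Remark~\ref{rem:sharper}). When $\eps^{-1}$ is smaller than this, the bound of~\cite{MNS26} remains the better one. Can the factor be removed?

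\subparagraph{Open Problem II: Restricted resources.}
Our algorithm uses large messages and exhaustive search over enormous finite sets. Is a similar round complexity possible with small messages, or with polynomial local computation?

\subsection{Related Work}

\subparagraph{Degree splitting.}
Distributed splitting goes back to Ha\'n\'ckowiak, Karo\'nski and Panconesi~\cite{HKP01}, who allowed a small fraction of unbalanced vertices. Ghaffari and Su~\cite{GS17} obtained guarantees at every vertex. Ghaffari et al.~\cite{GHKMSU20} brought the dependence on $\eps^{-1}$ down to almost linear. Brandt, Kuhn and Parsaeian~\cite{BKP25} sharpened the additive constants for undirected splits and treated mixtures of the two problems, a formulation that we adopt. All these bounds, like that of~\cite{MNS26}, are at least linear in $\eps^{-1}$.

\subparagraph{Cycles, clusters and rounding.}
Removing short cycles is a standard way to compute Eulerian or nearly Eulerian orientations; see~\cite{RGHZL22,HHS23} for distributed versions. Coordinating the removal through a network decomposition would be too slow for us, since the deterministic construction of~\cite{GG24} takes $\widetilde O(\log^2 n)$ rounds. We use overlapping clusters with exponentially decaying weights. They are a fractional analogue of the random shifts of Miller, Peng and Xu~\cite{MPX13}, in the regime that Elkin and Neiman~\cite{EN17} use for spanners. For the related problems of approximate and maximal matching, recent preprints give deterministic algorithms with logarithmic and nearly logarithmic complexity~\cite{Match1,Match2}.

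\subparagraph{Lists of lists.}
Fraigniaud, Heinrich and Kosowski~\cite{FHK16} generalize Linial's color reduction by replacing labels with lists of labels until the problem can be solved without communication; see also Maus and Tonoyan~\cite{MT20}. Section~\ref{sec:labels} follows their scheme. The new part is the treatment of conflicts of unbounded size inside overlapping clusters. Amplifying the exponent of a failure probability, by different means, also drives the recent randomized algorithm for the Lov\'asz Local Lemma~\cite{FGHMN26}.

\subparagraph{Hypergraph sinkless orientation.}
Like~\cite{MNS26}, we rely on the local version of Hall's theorem by Brandt, Maus, Narayanan, Schager and Uitto~\cite{BMNSU25}. Bourreau, Brandt and Narayanan~\cite{BBN26} extend it and apply it to a bipartite double cover. Our final step also uses a double cover.

\subsection{Our Algorithm in a Nutshell}

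Giving every edge the value $1/2$ is a perfect fractional split. We push these values towards $0$ and $1$ while keeping every vertex almost exactly balanced.

\subparagraph{Aim and cancel.}
Suppose that each edge draws a random target in $\{0,1\}$. A cluster of small radius can move most of its edges to their targets along cycles, which affects no vertex's balance. Overlapping clusters aim at the same targets, so averaging their moves preserves the progress. If degrees are polynomial in $Q$, clusters of radius $O(\log_Q n)$ reduce the remaining fractional mass by a factor $Q^{\Omega(1)}$.

\subparagraph{Removing the randomness.}
The targets are bad on a connected set $S$ only with probability $e^{-\tau|S|}$, for a large $\tau$. We call such an event a conflict. In $O(\log^* n)$ exchanges between vertices and cluster leaders, we find targets such that each cluster is free of conflicts once it drops some vertices. Every vertex is dropped by only a small weight of clusters.

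\subparagraph{Sparsify and finish.}
These tools take us from $Q$ fractional edges per owning vertex to $\sqrt Q$ in $O(\log_Q n\cdot\log^* n)$ rounds. Under repetition the running times form a geometric series, and the errors add up to at most $1/4$. Once $Q$ is constant, one matching computation and a simple propagation rule complete the split.

\section{Preliminaries}

\subsection{Graph Notation}

The input graph $G=(V,E)$ is simple. (For splitting, parallel edges can be cancelled in pairs beforehand.) The vertices know an upper bound $n$ on $|V|$, which we may assume exceeds any fixed constant. We write $\Gamma(X)$ for the set of neighbors of $X$ and $\Gamma[X]=X\cup\Gamma(X)$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph.

We often split vertices into copies and distribute their edges among the copies. The resulting virtual graphs can be simulated with constant overhead. Throughout, $N=n^{O(1)}$ bounds their sizes, their identifiers and the degree bounds we use for them.

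For a digraph and a vector $x$ on its edges, let
\[
 \dv_x(v)=\sum_{e\text{ leaves }v}x_e-\sum_{e\text{ enters }v}x_e .
\]
A \emph{circulation} is a real vector $g$ with $\dv_g=0$. The \emph{slack} of an edge with $x_e\in[0,1]$ is $\min\{x_e,1-x_e\}$. The edge is \emph{fractional} if its slack is positive.

\begin{definition}[Ownership, light, sparse]
An \emph{ownership} names one endpoint of each edge its \emph{owner} and the other its \emph{partner}. It is \emph{$Q$-bounded} if every vertex owns at most $Q$ edges. A vector $x\in[0,1]^E$ is
\begin{itemize}
\item \emph{$d$-light} if it comes with an ownership in which every vertex owns total slack at most $d$;
\item \emph{$Q$-sparse} if its fractional edges have slack at least $1/Q$ and come with a $Q$-bounded ownership.
\end{itemize}
\end{definition}

\subsection{Problem Definitions and Subroutines}

\begin{definition}[Mixed instance]
In a \emph{mixed instance}, each endpoint $v$ of each edge $e$ has a \emph{literal} $\ell_{v,e}$, which is either $t\mapsto t$ or $t\mapsto1-t$. For $x\in[0,1]^E$, let $\load_x(v)=\sum_{e\ni v}\ell_{v,e}(x_e)$.
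\end{definition}

If the two literals of every edge differ, then $z\in\{0,1\}^E$ encodes an orientation and the load is the out-degree. If all literals are $t\mapsto t$, the load is the red degree. In both cases the discrepancy is $|2\load_z(v)-\deg(v)|$.

We use the algorithm of~\cite{BMNSU25} under an expansion hypothesis in place of a degree condition. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Local Hall theorem]\label{lem:hall}
Let $\rho>1$. Suppose that a bipartite graph with left side $L$ satisfies $|\Gamma(X)|\ge\rho|X|$ for all $X\subseteq L$. Then a matching saturating $L$ can be computed deterministically in $O(1+\log_\rho N)$ rounds.
\end{lemma}

\begin{lemma}[Rounding light vectors]\label{lem:light}
Let $2\le A\le N$ be an integer and let $x$ be an $A$-light vector on a digraph. Each of the following can be computed deterministically in $O(\log_A N)$ rounds.
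\begin{enumerate}
\item[(a)] A vector $x'\in[0,1]^E$ with these properties at every vertex $v$. The edges with partner $v$ have total slack at most $2$, and their total contribution to the divergence of $v$ is unchanged. The edges owned by $v$ satisfy $\sum_e|x'_e-x_e|\le3A^2$.
\item[(b)] A vector $z\in\{0,1\}^E$ with $\|\dv_z-\dv_x\|_\infty\le4A^2$.
\end{enumerate}
\end{lemma}

We also need two standard facts. The first follows from the minimax theorem and continuity in $\pi$. The second follows from Markov's inequality and $\mathbb E e^{\theta Y}\le e^{\theta^2\operatorname{Var}Y}$, applied with $\theta=t/(2W)\le1$.

\begin{lemma}[Minimax]\label{lem:minimax}
Let $P\subseteq\mathbb R^U$ be compact and convex. Suppose that for every strictly positive $\pi\in\mathbb R^U$, some $p\in P$ satisfies $\sum_v\pi(v)p(v)\le c\sum_v\pi(v)$. Then some $p\in P$ satisfies $p(v)\le c$ for all $v$.
\end{lemma}

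\begin{lemma}[Tail bound]\label{lem:tail}
Let $Y_i\in[-1,1]$ be independent, with mean zero and total variance at most $W$. Then $\Pr[\sum_iY_i\ge t]\le\exp(-t^2/(4W))$ for $0\le t\le2W$.
\end{lemma}

\section{Avoiding Conflicts Deterministically}\label{sec:labels}

In this section $H$ is a graph of maximum degree at most $M$, where $M\ge2$, and $\Omega$ is a finite set of labels.

\begin{definition}[Conflict system]
A \emph{conflict system} over $\Omega$ specifies a set $B_S\subseteq\Omega^S$ of \emph{conflicts} for every connected set $S$. It has \emph{strength} $\tau$ if $|B_S|\le e^{-\tau|S|}|\Omega|^{|S|}$ for all $S$. A labeling $\omega\colon V(H)\to\Omega$ is \emph{clean on $U$} if $\omega|_S\notin B_S$ for every connected $S\subseteq U$.
\end{definition}

\begin{definition}[Cluster family]
A \emph{cluster family} is a finite family of vertex sets, each with a positive weight and a leader vertex. It has \emph{radius} $R$ if every cluster lies within distance $R$ of its leader. It has \emph{overlap} $\lambda$ if the clusters containing any one vertex have total weight at most $\lambda$.

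A \emph{refinement} replaces each cluster by finitely many subsets, which keep its leader and divide up its weight. The \emph{loss} at $v$ is the total weight of the subsets that omit $v$ although their parent cluster contains $v$.
\end{definition}

Refining increases neither radius nor overlap, and the losses of successive refinements add up.

\begin{lemma}[Labeling lemma]\label{lem:label}
There is an absolute constant $\tau_0$ such that the following holds. Consider a conflict system of strength $\tau\ge\max\{\tau_0,(\ln M)^4\}$ and a cluster family of radius $R\ge1$ and overlap $\lambda$. Suppose that $M,\tau,\Omega$ are globally known and that each leader knows the conflicts inside its clusters. Then in $O(R\log^*(N|\Omega|))$ rounds one can deterministically compute a labeling and a refinement such that the labeling is clean on every refined cluster and the loss at every vertex is at most $4\lambda/\sqrt\tau$.
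\end{lemma}

\subsection{Lifting a Conflict System}

Given $\tau$, put $k=\lceil e^{\tau/4}\rceil$, $J=\lceil\sqrt\tau\rceil$ and $\tau^+=\sqrt k-1$. Since $\ln M\le\tau^{1/4}$, a large enough $\tau_0$ ensures
\begin{equation}\label{eq:params}
 k(kM+1)e^{1-\tau}\le1,\qquad J(MJ)^J\le\sqrt k,\qquad \tau^+\ge e^{\tau/9}\ge16\tau .
\end{equation}

Consider a labeling $\omega$ over $\Omega^k$, so that each vertex $v$ has $k$ options $\omega_{v,1},\dots,\omega_{v,k}$. An \emph{occurrence} in $S$ is a set of pairs $\{(v,j(v)):v\in T\}$ such that $T\subseteq S$ is connected and $(\omega_{v,j(v)})_{v\in T}\in B_T$.

\begin{definition}[Lift]
The \emph{lift} is the following conflict system over $\Omega^k$. A labeling of a connected set $S$ is a conflict if there are pairwise disjoint occurrences in $S$ that together contain at least $\sqrt k\,|S|$ pairs.
\end{definition}

\begin{lemma}\label{lem:lift}
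The lift has strength $\tau^+$.
\end{lemma}

\begin{proof}
Fix $S$. Let $\mathcal F$ range over the families of pairwise disjoint sets of the form $\{(v,j(v)):v\in T\}$ with $T\subseteq S$ connected. Let $m(\mathcal F)$ be the number of pairs used by $\mathcal F$.

Choose a rooted spanning tree for each $T$. Then $\mathcal F$ is determined by listing the used pairs and stating, for each of them, either its parent pair or that it is a root. This leaves at most $kM+1$ possibilities per used pair.

Under a uniformly random labeling, distinct pairs carry independent labels. So all members of $\mathcal F$ are occurrences with probability at most $e^{-\tau m(\mathcal F)}$. By~\eqref{eq:params}, the probability of a conflict on $S$ is at most
\[
 e^{-\sqrt k|S|}\sum_{\mathcal F}e^{(1-\tau)m(\mathcal F)}
 \le e^{-\sqrt k|S|}\bigl(1+(kM+1)e^{1-\tau}\bigr)^{k|S|}
 \le e^{-(\sqrt k-1)|S|}.\qedhere
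\]
\end{proof}

A \emph{marking} of $U$ is a subset of $U\times[k]$ that meets every occurrence in $U$. A greedy argument gives markings that are small on average. We need a bound at every single vertex.

\begin{lemma}\label{lem:mark}
If $\omega$ is clean on $U$ for the lift, then there is a distribution over markings of $U$ in which every vertex has at most $3k/J$ marked options in expectation.
\end{lemma}

\begin{proof}
Let $\pi$ be any positive weights on $U$, and let a pair $(v,j)$ cost $\pi(v)$. By Lemma~\ref{lem:minimax}, it suffices to find a marking of cost at most $3k\pi(U)/J$.

Put $\rho=MJ$ and call $\lfloor\log_\rho\pi(v)\rfloor$ the \emph{level} of $v$. We delete two sets of vertices. The first consists of the vertices whose level lies in the residue class modulo $J$ of least weight. Its weight is at most $\pi(U)/J$. The second consists of the vertices $v$ with a neighbor $u\in U$ at least two levels higher. Here $\pi(v)\le\pi(u)/\rho$, and each $u$ has at most $M$ neighbors, so this set also has weight at most $\pi(U)/J$. We mark all options of the deleted vertices, at cost at most $2k\pi(U)/J$.

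Let $S$ be a connected component of the remaining vertices. Adjacent vertices of $S$ differ by at most one level, and one residue class is missing. Hence the weights in $S$ are within a factor $\rho^J$ of each other. Take a maximal family of disjoint occurrences in $S$ and mark all its pairs. By maximality, every occurrence in $S$ is met. By cleanness, fewer than $\sqrt k|S|$ pairs are marked. By~\eqref{eq:params}, they cost at most $\sqrt k\rho^J\pi(S)\le k\pi(S)/J$.

Every occurrence in $U$ either uses a deleted vertex or lies in one component. So we have a marking of the required cost.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:label}]
Let $\Omega_i$ and $\tau^{(i)}$ be the label set and the strength after $i$ lifts, with $\tau^{(0)}=\tau$. They depend only on $\Omega$ and $\tau$.

\emph{The top level.} There are at most $I=2^{N+N^2+(|\Omega|+1)^N}$ ways to choose a graph on a subset of $[N]$ together with a conflict system over $\Omega$. Let $t$ be the least index with $\exp(\tau^{(t)})>2NI$. By~\eqref{eq:params}, $t=O(\log^*(N|\Omega|))$.

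Fix one such choice with maximum degree at most $M$ and strength $\tau$. A uniformly random map $[N]\to\Omega_t$ contains a conflict of its $t$-fold lift with probability at most
\[
 \bigl(1+e^{-\tau^{(t)}}\bigr)^N-1\le2Ne^{-\tau^{(t)}}<1/I .
\]
Thus a single map is clean for all these choices at once. Every vertex finds the lexicographically first such map and takes the label assigned to its identifier. This needs no communication.

\emph{One step down.} Suppose that the current labeling over $\Omega_{i+1}=\Omega_i^k$ is clean on every current cluster, where $k$ and $J$ are the parameters for $\tau^{(i)}$. For each cluster $C$, of weight $w(C)$, its leader collects the labels in $C$ and computes the distribution of Lemma~\ref{lem:mark}. It reports the marking probabilities to the vertices. Each vertex $v$ keeps the option $j(v)$ that minimizes
\[
 \sum_{C\ni v}w(C)\cdot\Pr[\text{$C$ marks }(v,j)] .
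\]
The average of this sum over $j\in[k]$ is at most $3\lambda/J$, and hence so is the minimum.

Replace $C$ by one subset for each marking in its distribution. The subset consists of the $v\in C$ for which $(v,j(v))$ is unmarked, and its weight is $w(C)$ times the probability of the marking. Nothing is sampled in this step. The new labeling over $\Omega_i$ is clean on each subset, since a conflict there would be an occurrence that the marking misses.

Each step takes $O(R)$ rounds. After $t$ steps we have a labeling over $\Omega$. By~\eqref{eq:params}, the total loss at each vertex is at most $\sum_i3\lambda/\sqrt{\tau^{(i)}}\le4\lambda/\sqrt\tau$.
\end{proof}

\section{Sparsifying a Fractional Split}\label{sec:sparse}

In this section we turn any fractional vector into a sparse one with almost the same loads. We work with digraphs until the last lemma.

\subsection{Cancelling Along Cycles}

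\begin{lemma}[Fractional clustering]\label{lem:cluster}
For any integer $2\le\mu\le N$, one can compute in $O(\log_\mu N)$ rounds a weighted family of vertex sets, called \emph{cores}, with the following properties. The cores containing any given vertex have total weight exactly $1$. The sets $\Gamma[K]$, for $K$ a core, form a cluster family of radius $O(\log_\mu N)$ and overlap $4\mu^2$.
\end{lemma}

\begin{proof}
Let $R=\lceil\log_\mu N\rceil$. Put $a_c(v)=\mu^{-\operatorname{dist}(c,v)}$ if $\operatorname{dist}(c,v)\le R$, and $a_c(v)=0$ otherwise. Let $Z(v)=\sum_ca_c(v)\ge1$ and $q_c(v)=a_c(v)/Z(v)$. The cores led by $c$ are the nonempty sets $\{v:q_c(v)>t\}$ for $t\in(0,1)$. Each is weighted by the length of the interval of values $t$ that produce it. The cores containing $v$ thus have total weight $\sum_cq_c(v)=1$.

For every $v$ we have
\[
 \sum_c\max_{u\in\Gamma[v]}a_c(u)\le\mu Z(v)+N\mu^{-R}\le2\mu Z(v),
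\]
where the term $N\mu^{-R}$ covers the $c$ at distance $R+1$ from $v$. In particular, the values of $Z$ at adjacent vertices are within a factor $2\mu$. The clusters containing $v$ therefore have total weight $\sum_c\max_{u\in\Gamma[v]}q_c(u)\le4\mu^2$.
\end{proof}

Suppose that we want to move each edge $e$ by $\xi_e$. For an edge set $F$, the \emph{residual} measures how much of this movement cannot be realized along cycles:
\[
 \res_\xi(F)=\min\Bigl\{\sum_{e\in F}|\xi_e-g_e|\;:\;g\text{ is a circulation on }F,\ g_e\text{ lies between $0$ and }\xi_e\Bigr\}.
\]
For a function $\varphi$ on the vertices and an edge $e=(u,v)$, write $\nabla\varphi_e=\varphi(v)-\varphi(u)$. A \emph{pattern} on $F$ is a vector of the form $(\sign\nabla\varphi_e)_{e\in F}\in\{-1,0,1\}^F$.

\begin{lemma}\label{lem:pattern}
Some pattern $f$ satisfies $\res_\xi(F)\le\sum_{e\in F}f_e\xi_e$. If $F$ has maximum degree at most $M$ and all its endpoints lie in $S$, then there are at most $(2M+1)^{|S|}$ patterns on $F$.
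\end{lemma}

\begin{proof}
By reversing edges we may assume $\xi\ge0$. Let $g$ attain the minimum, so that it maximizes $\sum_eg_e$. Form an auxiliary digraph with an arc of length $-1$ along each edge with $g_e<\xi_e$, and an arc of length $1$ against each edge with $g_e>0$. A negative cycle would allow us to increase $\sum_eg_e$, so there is none. Shortest-path potentials then give an integer function $\varphi$ with $\nabla\varphi_e\ge1$ whenever $g_e<\xi_e$, and $\nabla\varphi_e\le1$ whenever $g_e>0$.

Let $f=\sign\nabla\varphi$. Then $f_e=1$ in the first case and $f_e\ge\nabla\varphi_e$ in the second. Since $g$ is a circulation,
\[
 \sum_ef_e\xi_e=\sum_e(\xi_e-g_e)+\sum_ef_eg_e\ge\res_\xi(F)+\sum_eg_e\nabla\varphi_e=\res_\xi(F).
\]

For the count, we show that a pattern is determined by its divergence, which lies in $\{-M,\dots,M\}^S$. Let $f=\sign\nabla\varphi$ and $f'$ be patterns with equal divergence. Then $\sum_ef'_e\nabla\varphi_e=\sum_ef_e\nabla\varphi_e=\sum_e|\nabla\varphi_e|$. So $f'$ agrees with $f$ wherever $f\ne0$. By symmetry, $f=f'$.
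\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
There is an absolute constant $\mu_0$ such that the following holds. Let $x$ be a $d$-light vector on a digraph of maximum degree at most $M$, where $2\le M\le N$. Let $\mu\le N$ be an integer with $\mu\ge\max\{\mu_0,\ln M\}$ and $d\ge\mu^{20}$. Then a $(d/\mu)$-light vector $x'$ with $\dv_{x'}=\dv_x$ can be computed deterministically in $O(\log_\mu N\cdot\log^*N)$ rounds.
\end{lemma}

\begin{proof}
Put $\tau=\mu^8$ and $\beta=d/\mu^4$. For vertex sets $X$ and $Y$, let $E(X,Y)$ be the set of edges with owner in $X$ and partner in $Y$.

\emph{Labels and conflicts.} Let $\Omega=[M]^M$. Each vertex reserves one coordinate of its label for each edge it owns. The \emph{target} $\sigma_e$ is $1$ if the coordinate of $e$ is at most $Mx_e$, and $0$ otherwise. Let $\xi=\sigma-x$. We declare a conflict
\begin{itemize}
\item on $S=\{v\}$ if the edges owned by $v$ satisfy $\sum_e|\xi_e|>6d$;
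\item on a larger connected set $S$ if $\res_\xi(E(X,Y))>\beta|S|$ for some $X,Y\subseteq S$.
\end{itemize}
Both conditions depend only on the labels in $S$.

We check that this system has strength $\tau$. Under uniform labels the $\xi_e$ are independent. If $e$ has slack $s_e$, then
\[
 |\mathbb E\xi_e|\le1/M,\qquad\operatorname{Var}\xi_e\le s_e+1/M,\qquad\mathbb E|\xi_e|\le2s_e+1/M .
\]
For a single vertex, $\sum_e|\xi_e|$ has mean and variance at most $3d$. By Lemma~\ref{lem:tail}, a conflict has probability at most $e^{-3d/4}\le e^{-\tau}$.

For larger $S$, fix $X$, $Y$ and a pattern $f$ on $E(X,Y)$. The sum $\sum_ef_e\xi_e$ has mean at most $|S|\le\beta|S|/2$ and variance at most $2d|S|$. So it exceeds $\beta|S|$ with probability at most $\exp(-\beta^2|S|/(32d))\le\exp(-\mu^{12}|S|/32)$. By Lemma~\ref{lem:pattern} and a union bound, a conflict on $S$ has probability at most
\[
 \bigl(4(2M+1)e^{-\mu^{12}/32}\bigr)^{|S|}\le e^{-\tau|S|}.
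\]

Apply Lemma~\ref{lem:label} to the clusters of Lemma~\ref{lem:cluster}, with $\lambda=4\mu^2$. This fixes $\sigma$ and $\xi$, and gives a refinement with loss at most $\delta=4\lambda/\sqrt\tau=16/\mu^2$. Since $\delta<1$, every vertex lies in some clean cluster. Hence every vertex satisfies
\begin{equation}\label{eq:single}
 \sum_{e\text{ owned by }v}|\xi_e|\le6d .
\end{equation}

\emph{Inside one cluster.} Let $U\subseteq\Gamma[K]$ be a refined cluster that descends from the core $K$, and let $F_U=E(K\cap U,U)$. Applying cleanness to each connected component of $X\cup Y$ gives
\begin{equation}\label{eq:res}
 \res_\xi(E(X,Y))\le\beta|X\cup Y|\qquad\text{for all }X,Y\subseteq U .
\end{equation}
We claim that there is a circulation $g^U$ on $F_U$, with $g^U_e$ between $0$ and $\xi_e$, and a way to divide each amount $|\xi_e-g^U_e|$ between the endpoints of $e$, such that every vertex is charged at most $8\beta$.

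The achievable charge vectors form a polytope, so we can use Lemma~\ref{lem:minimax}. Given positive weights $\pi$, let $U_i=\{v\in U:2^i\le\pi(v)<2^{i+1}\}$ for $i\in\mathbb Z$, and define $U_{\ge i}$ and $U_{>i}$ accordingly. The sets
\[
 E(K\cap U_i,\,U_{\ge i})\quad\text{and}\quad E(K\cap U_{>i},\,U_i),\qquad i\in\mathbb Z,
\]
partition $F_U$. On each of them take an optimal circulation, and charge each edge to an endpoint in $U_i$. By~\eqref{eq:res}, the $\pi$-weighted total charge is at most
\[
 \sum_i2^{i+1}\cdot2\beta\,|U_{\ge i}|\le8\beta\sum_{v\in U}\pi(v).
\]
This proves the claim. The leader of $U$ computes $g^U$ and the charges.

\emph{Averaging.} Extend each $g^U$ by zero and let $x'=x+\sum_Uw(U)g^U$. Then $\dv_{x'}=\dv_x$.

Fix an edge $e$. The cores containing its owner have total weight $1$, and their clusters contain both endpoints of $e$. So the clusters $U$ with $e\in F_U$ have total weight $1-\eta_e$ for some $\eta_e\in[0,2\delta]$. It follows that $x'_e$ lies between $x_e$ and $\sigma_e$, and that its slack is at most
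\[
 |\sigma_e-x'_e|=\eta_e|\xi_e|+\sum_{U:\,e\in F_U}w(U)\,|\xi_e-g^U_e| .
\]
Charge the first term to the owner of $e$, and divide the other terms as in the claim. By~\eqref{eq:single}, each vertex is charged at most $2\delta\cdot6d+\lambda\cdot8\beta=224d/\mu^2$.

The new owner of an edge is the endpoint that bears the larger share of its charge, with ties broken by identifiers. Then $x'$ is $448d/\mu^2$-light, which suffices for $\mu_0\ge448$. The running time is dominated by Lemma~\ref{lem:label}, where $\log^*(N|\Omega|)=O(\log^*N)$.
\end{proof}

\subsection{Handling Large Degrees}

From now on $Q\le n^2$ is a number of the form $2^{2^i}$ that exceeds a sufficiently large absolute constant $Q_0$. We put $A=\lceil Q^{1/12}\rceil$. A $Q$-bounded ownership does not bound the maximum degree, since a vertex can be the partner of many edges. The next lemma removes this obstacle at the price of a small error.

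\begin{lemma}\label{lem:large}
Let $x\in[0,1]^E$ be a vector on a digraph with a $Q$-bounded ownership. Then an $A$-light vector $x'$ with $\|\dv_{x'}-\dv_x\|_\infty\le1/Q$ can be computed deterministically in $O(\log_QN\cdot\log^*N)$ rounds.
\end{lemma}

\begin{proof}
Set aside the edges of slack less than $1/Q$. They keep their values and owners, and they add at most $1$ to the slack owned by any vertex.

Each vertex $v$ creates as many \emph{full copies} as possible, each receiving exactly $Q^4$ of the remaining edges with partner $v$. All other remaining edges of $v$ go to its \emph{main copy}. The new graph has maximum degree at most $M=2Q^4$. Every edge of a full copy leads to a main copy, and every main copy has at most $Q$ edges to full copies.

Let $\mu=\lceil Q^{1/250}\rceil$ and $B=\mu^{20}$. For large $Q_0$ we have $\mu\ge\max\{\mu_0,\ln M\}$, $B+4\le A$ and $3B^2\le Q$. The vector $x$ is $Q$-light. So at most $250$ applications of Lemma~\ref{lem:cancel} make it $B$-light without changing the divergence of any copy.

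Next, apply Lemma~\ref{lem:light}(a) to the subgraph of edges that are now owned by full copies, and hand these edges over to their partners. Afterwards all edges are owned by main copies, and the vector is $(B+2)$-light. The divergences of the main copies are unchanged. Each full copy has a divergence error $\alpha$ with $|\alpha|\le3B^2\le Q$.

Finally, each full copy with $\alpha\ne0$ repairs its error. The \emph{room} of one of its edges is the distance the value can move within $[0,1]$ in the direction that reduces the error. Under the original $x$, the total room in this direction was at least $Q^4/Q=Q^3$. It is now larger by $|\alpha|$. Moving all edges by the same fraction of their room therefore cancels the error exactly, and no edge moves by more than $Q^{-2}$. At a main copy, the divergence and the owned slack change by at most $1/Q$.

Merging the copies and restoring the edges set aside gives a $(B+4)$-light vector with divergence error at most $1/Q$.
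\end{proof}

\subsection{The Algorithm}

A light vector may still have many fractional edges. Rounding it to a grid makes it sparse.

\begin{lemma}[One stage]\label{lem:stage}
Let $x\in[0,1]^E$ be a vector on a digraph whose fractional edges have a $Q$-bounded ownership. Then a $\sqrt Q$-sparse vector $x'$ with $\|\dv_{x'}-\dv_x\|_\infty\le Q^{-1/12}$ can be computed deterministically in $O(\log_QN\cdot\log^*N)$ rounds.
\end{lemma}

\begin{proof}
Ignore the integral edges. Lemma~\ref{lem:large} gives an $A$-light vector $\bar x$ with a new ownership $\mathcal O$. Let $r_e$ be an integer nearest to $\bar x_e$. Split each vertex $v$ into three copies. Among the edges that $v$ owns in $\mathcal O$, the first copy receives those that contribute positively to $\dv_{\bar x-r}(v)$, and the second those that contribute negatively. The third copy receives all other edges of $v$. The original ownership induces a $Q$-bounded ownership on this graph.

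Let $L=A^4$, and let $y_e$ be the fractional part of $L\bar x_e$. On the edges with $y_e\ne0$, apply Lemma~\ref{lem:large} to $y$ and then Lemma~\ref{lem:light}(b). Put $z_e=0$ on the other edges. This yields a $0/1$ vector $z$ with $|\dv_z-\dv_y|\le4A^2+1/Q\le5A^2$ at each copy. Set
\[
 x'=\bar x+(z-y)/L .
\]
Each $x'_e$ is $\bar x_e$ rounded up or down to a multiple of $1/L$. The total divergence error at a vertex is at most $1/Q+15A^2/L\le Q^{-1/12}$.

At the first or second copy of $v$, no two edges contribute to $\dv_{x'-r}$ with opposite signs, because $r_e\in\{0,1\}$ and $x'_e\in[0,1]$. So $\sum_e|x'_e-r_e|=|\dv_{x'-r}|$ at these copies. Edges with $\bar x_e=r_e$ do not move. Hence the edges that $v$ owns in $\mathcal O$ satisfy
\[
 \sum_e|x'_e-r_e|\le A+10A^2/L\le2A .
\]
Every fractional edge has slack at least $1/L\ge1/\sqrt Q$. Thus $v$ owns at most $2AL=2A^5\le\sqrt Q$ fractional edges.
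\end{proof}

To pass from a mixed instance to a digraph $\vec G$, replace each vertex $v$ by two copies $v^+$ and $v^-$. Direct each edge $e$ from its endpoint $u$ of smaller identifier to its other endpoint $v$. The edge leaves $u^+$ if $\ell_{u,e}(t)=t$, and $u^-$ otherwise. It enters $v^-$ if $\ell_{v,e}(t)=t$, and $v^+$ otherwise. Then
\begin{equation}\label{eq:load}
 \load_{x'}(v)-\load_x(v)=\dv_{x'-x}(v^+)-\dv_{x'-x}(v^-).
\end{equation}

\begin{lemma}[Sparsification]\label{lem:sparsify}
Let $2Q_0\le T\le n$. Given a mixed instance and $x\in[0,1]^E$, a $T$-sparse vector $x'$ with $\|\load_{x'}-\load_x\|_\infty\le1/4$ can be computed deterministically in $O(\log_Tn\cdot\log^*n)$ rounds.
\end{lemma}

\begin{proof}
Work on $\vec G$. Start with the least $Q=2^{2^i}\ge n$, for which any ownership is $Q$-bounded. While $Q>T/2$, apply Lemma~\ref{lem:stage} and replace $Q$ by $\sqrt Q$. The result is $(T/2)$-sparse on $\vec G$, and hence $T$-sparse on $G$.

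The divergence errors add up to at most $2Q_0^{-1/12}\le1/8$, so~\eqref{eq:load} gives the bound on the loads. The quantity $\log_QN$ doubles from each stage to the next. The total time is therefore within a constant factor of the bound for the last stage.
\end{proof}

\section{Directed and Undirected Degree Splitting}

\subsection{Rounding a Sparse Vector}

\begin{lemma}\label{lem:finish}
Let $x$ be a $T$-sparse vector on a mixed instance. Let $a_v,b_v$ be integers with $a_v+1/4\le\load_x(v)\le b_v-1/4$ for all $v$. Then a vector $z\in\{0,1\}^E$ with $a_v\le\load_z(v)\le b_v$ for all $v$ can be computed deterministically in $O(T\log n)$ rounds.
\end{lemma}

\begin{proof}
Fix and remove the integral edges, and shift $a_v$ and $b_v$ accordingly. Let $d_v$ be the remaining degree of $v$. Note that $b_v\ge a_v+1$.

\emph{Distributing tokens.} Each edge $e$, with endpoints $u,v$ in a fixed order, creates two tokens indexed by $c\in\{0,1\}$. If $u$ holds token $c$, it has a claim for $z_e=c$. If $v$ holds token $c$, it has a claim for $z_e=1-c$. A claim is a \emph{$1$-claim} or a \emph{$0$-claim} according to the value it gives to the holder's literal. We want every vertex $v$ to hold at least $a_v$ $1$-claims and at least $d_v-b_v$ $0$-claims.

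There is a fractional solution with room to spare. Give each claim for $z_e=1$ the share $x_e$, and each claim for $z_e=0$ the share $1-x_e$. The two shares of a token sum to $1$. The $1$-claims of $v$ sum to $\load_x(v)\ge a_v+1/4$, and its $0$-claims sum to at least $d_v-b_v+1/4$. Now reduce the owner's share of every token by $1/(4T)$. Since $x$ is $T$-sparse, all shares stay nonnegative and all demands are still met. Each token is now used only to the extent $1-1/(4T)$.

Form a bipartite graph with one left node per unit of demand, adjacent to the tokens that can serve it. The fractional solution shows that $|X|\le(1-1/(4T))|\Gamma(X)|$ for every set $X$ of left nodes. So Lemma~\ref{lem:hall} meets all demands in $O(T\log n)$ rounds. Give each unmatched token to an arbitrary endpoint.

If the endpoints of an edge hold one token each, they claim the same value, and we fix $z_e$ to it. Otherwise one endpoint holds both tokens. We call the edge \emph{controlled} by that endpoint and \emph{incoming} at the other. Suppose that $v$ has $q$ controlled edges, $p$ incoming edges, and $f$ fixed edges with literal value $1$. Then $v$ holds $f+q$ $1$-claims and $d_v-p-f$ $0$-claims, so
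\begin{equation}\label{eq:claims}
 f+q\ge a_v,\qquad f+p\le b_v .
\end{equation}

\emph{Propagation.} Let $r=\max\{0,\min\{q,p-1\}\}$ and $s=\max\{0,a_v-f-r\}$. By~\eqref{eq:claims}, $s\le q-r$. In round $0$, vertex $v$ decides $q-r$ of its controlled edges, giving its literal the value $1$ on exactly $s$ of them. It uses the other $r$ controlled edges to answer the first $r$ incoming edges that get decided, with ties broken by identifiers. One round after such an edge is decided, $v$ decides one controlled edge so that its literals on the two edges sum to $1$.

Once all edges are decided, the load of $v$ lies between $f+r+s$ and $f+p+s$. The lower end is at least $a_v$. If $s=0$, the upper end is at most $b_v$ by~\eqref{eq:claims}. If $s>0$, then $r<q$ and hence $p-r\le1$. In this case the upper end is $a_v+p-r\le b_v$.

\emph{Termination.} After round $t$, let $m_t$ be the number of undecided edges, and let $W_t$ be the set of vertices with an undecided incoming edge. A vertex with $p'$ undecided incoming edges after round $t$ has at most $\max\{0,p'-1\}$ undecided controlled edges after round $t+1$. This has two consequences. First, $m_{t+1}\le m_t-|W_t|$. Second, every edge that is undecided after round $t+1$ has both endpoints in $W_t$, so the $T$-bounded ownership gives $m_{t+1}\le T|W_t|$. Together these give $m_{t+1}\le m_t/(1+1/T)$. All edges are thus decided after $O(T\log n)$ rounds.
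\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{theorem}[Rounding]\label{thm:rounding}
Given a mixed instance and a rational vector $x\in[0,1]^E$, one can compute deterministically in $O(\log n\cdot\log^*n)$ rounds a vector $z\in\{0,1\}^E$ such that every vertex $v$ satisfies
\[
 \lfloor\load_x(v)-1/2\rfloor\le\load_z(v)\le\lceil\load_x(v)+1/2\rceil .
\]
\end{theorem}

\begin{proof}
Call the two bounds $a_v$ and $b_v$. Apply Lemma~\ref{lem:sparsify} with the constant $T=2Q_0$. The loads change by at most $1/4$, so Lemma~\ref{lem:finish} applies.
\end{proof}

\begin{remark}\label{rem:sharper}
For general $T$, this proof gives $O(\log_Tn\cdot\log^*n+T\log n)$ rounds. The choice $T=\max\{2Q_0,\sqrt{\log^*n}\}$ yields $O(\log n\cdot\log^*n/\log\log^*n)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the directed or undirected problem as a mixed instance, and apply Theorem~\ref{thm:rounding} to $x\equiv1/2$. The resulting load is within $1/2$ of $\deg(v)/2$ if $\deg(v)$ is odd, and within $1$ if it is even.
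\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $T=\lfloor\sqrt D/5\rfloor$. If $T<2Q_0$, then $D$ is bounded by a constant and Theorem~\ref{thm:main} suffices. Otherwise apply Lemma~\ref{lem:sparsify} to $x\equiv1/2$. The result is $T$-light on $\vec G$, and we round it there with Lemma~\ref{lem:light}(b). By~\eqref{eq:load}, the discrepancy is at most $2(8T^2+1/4)\le D$. The two steps take $O(\log_Dn\cdot\log^*n)$ rounds.
\end{proof}

\section{Applications}

\subsection{Multi-way Splitting}

\begin{proof}[Proof of Corollary~\ref{cor:multiway}]
We split recursively, in parallel on all current edge sets. Consider an edge set that is to be divided into $j\ge2$ parts. Apply Theorem~\ref{thm:rounding} to it, with all literals $t\mapsto t$ and $x\equiv\lfloor j/2\rfloor/j$. Then divide the edges with $z_e=1$ into $\lfloor j/2\rfloor$ parts and the others into $\lceil j/2\rceil$ parts. The recursion has depth $\lceil\log_2k\rceil$.

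We claim that in an edge set destined for $j$ parts, the degree of $v$ is within $9/2$ of $(j/k)\deg(v)$. This holds initially. Each split scales the previous error by at most $2/3$ and adds at most $3/2$, which preserves the bound.
\end{proof}

\subsection{Edge Coloring}

We combine splitting with a low-degree algorithm, as in~\cite{BMNSU25,MNS26}. By~\cite{BMNSU25}, a graph of maximum degree $\Delta$ can be edge colored deterministically with $3\Delta/2$ colors in $O(\Delta^2\log n)$ rounds.

\begin{proof}[Proof of Corollary~\ref{cor:coloring}]
If $\eps\Delta<16$, run this algorithm directly. Otherwise apply Corollary~\ref{cor:multiway} with $k=\lfloor\eps\Delta/8\rfloor$. Each part has maximum degree at most $\Delta/k+5=O(1/\eps)$. Color all parts in parallel with disjoint palettes, in $O(\eps^{-2}\log n)$ rounds. This uses at most $\frac32(\Delta+5k)\le(3/2+\eps)\Delta$ colors.
\end{proof}

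\appendix
\section{Complementary Subroutines}\label{app}

The first proof adapts the strategy of~\cite{BMNSU25}: each node finds a nearby set that can be matched on its own, and overlaps are resolved by priority.

\begin{proof}[Proof of Lemma~\ref{lem:hall}]
Call a right node \emph{private} to $S\subseteq L$ if all its neighbors lie in $S$. Fix $v\in L$. Let $R=\lfloor\log_\rho N\rfloor+1$, and let $L_i$ be the set of left nodes within distance $2i$ of $v$. We claim that some $S$ with $v\in S\subseteq L_R$ can be matched into nodes private to $S$.

Choose $X$ with $L\setminus L_R\subseteq X\subseteq L$ that minimizes $|\Gamma(X)|-|X|$, and let $S=L\setminus X$. For $Y\subseteq S$, comparing $X$ with $X\cup Y$ gives $|\Gamma(Y)\setminus\Gamma(X)|\ge|Y|$. By Hall's theorem, $S$ can be matched into right nodes outside $\Gamma(X)$, and these are private to $S$.

Suppose that $v\in X$, and let $X_i=X\cap L_i$. For $1\le i\le R$, no node of $\Gamma(X_{i-1})$ has a neighbor in $X\setminus X_i$. Comparing $X$ with $X\setminus X_i$ therefore gives $|X_i|\ge|\Gamma(X_{i-1})|\ge\rho|X_{i-1}|$. Then $|X_R|\ge\rho^R>N$, a contradiction. This proves the claim.

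Each $v\in L$ finds such a set $S_v$ and such a matching in $O(R)$ rounds. Each $u\in L$ takes its partner from the matching of the smallest $v$ with $u\in S_v$. Suppose that distinct nodes $u$ and $u'$ obtain the same partner from $v$ and $v'$ respectively. Then $v\ne v'$, say $v<v'$. The partner is private to $S_v$, so $u'\in S_v$. This contradicts the choice of $v'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Let $r_e$ be an integer nearest to $x_e$. Each vertex $v$ sorts the fractional edges with partner $v$ into two classes, by the sign of their contribution to $\dv_{x-r}(v)$. From a class of total slack $W$, it greedily forms $\lfloor W\rfloor$ disjoint \emph{bundles}, each of total slack in $[1/2,1)$. This is possible because every slack is at most $1/2$.

Every vertex offers $2A^2$ \emph{slots}. A bundle is adjacent to all slots of the owners of its edges. Any $m$ bundles have total slack at least $m/2$, so they involve at least $m/(2A)$ owners and are adjacent to at least $Am$ slots. Lemma~\ref{lem:hall} matches all bundles in $O(\log_AN)$ rounds. Each bundle then \emph{selects} one of its edges whose owner offered the matched slot. Every vertex owns at most $2A^2$ selected edges.

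For (a), put $x'_e=1-r_e$ on the selected edges. The unselected edges of a class have total slack at least $W-\lfloor W\rfloor$. On them put $x'_e=r_e+\theta(x_e-r_e)$, where $\theta\in[0,1]$ is chosen so that their total deviation from $r$ is $W-\lfloor W\rfloor$. Leave the integral edges unchanged. Each class still deviates from $r$ by $W$ in total, so its contribution to the divergence of the partner is unchanged. Its total slack is now less than $1$. The edges owned by a vertex change by at most $2A^2+A\le3A^2$ in total.

For (b), make the same choices with $\theta=0$. The contribution of each class changes by less than $1$, and the bound for the owned edges still holds. So each divergence changes by at most $3A^2+2\le4A^2$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBN26} Y.~Bourreau, S.~Brandt, and A.~Narayanan. Fast distributed $(\Delta+1)$-edge coloring in bipartite graphs. arXiv:2610.22690, 2026.

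\bibitem{BFH16} S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki, J.~Suomela, and J.~Uitto. A lower bound for the distributed Lov\'asz local lemma. In \emph{STOC}, 2016.

\bibitem{BKP25} S.~Brandt, F.~Kuhn, and Z.~Parsaeian. On the complexity of distributed edge coloring and orientation problems. arXiv:2510.21327, 2025.

\bibitem{BMNSU25} S.~Brandt, Y.~Maus, A.~Narayanan, F.~Schager, and J.~Uitto. On the locality of Hall's theorem. In \emph{SODA}, 2025.

\bibitem{CKP19} Y.-J.~Chang, T.~Kopelowitz, and S.~Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. \emph{SIAM J. Comput.}, 48(1), 2019.

\bibitem{EN17} M.~Elkin and O.~Neiman. Efficient algorithms for constructing very sparse spanners and emulators. In \emph{SODA}, 2017.

\bibitem{FGHMN26} M.~Flin, M.~Ghaffari, M.~M.~Halld\'orsson, Y.~Maus, and A.~Nolin. LOCAL LLL in $\mathrm{poly}(\log\log n)$ rounds. arXiv:2610.17133, 2026.

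\bibitem{FHK16} P.~Fraigniaud, M.~Heinrich, and A.~Kosowski. Local conflict coloring. In \emph{FOCS}, 2016.

\bibitem{GG24} M.~Ghaffari and C.~Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. In \emph{FOCS}, 2024.

\bibitem{GHKMSU20} M.~Ghaffari, J.~Hirvonen, F.~Kuhn, Y.~Maus, J.~Suomela, and J.~Uitto. Improved distributed degree splitting and edge coloring. \emph{Distributed Comput.}, 33, 2020.

\bibitem{GS17} M.~Ghaffari and H.-H.~Su. Distributed degree splitting, edge coloring, and orientations. In \emph{SODA}, 2017.

\bibitem{HHS23} B.~Haeupler, D.~E.~Hershkowitz, and T.~Saranurak. Maximum length-constrained flows and disjoint paths: Distributed, deterministic and fast. In \emph{STOC}, 2023.

\bibitem{HKP01} M.~Ha\'n\'ckowiak, M.~Karo\'nski, and A.~Panconesi. On the distributed complexity of computing maximal matchings. \emph{SIAM J. Discrete Math.}, 15(1), 2001.

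\bibitem{Lin92} N.~Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 21(1), 1992.

\bibitem{MNS26} Y.~Maus, A.~Nolin, and F.~Schager. Fast deterministic distributed degree splitting. arXiv:2604.00724, 2026.

\bibitem{MT20} Y.~Maus and T.~Tonoyan. Local conflict coloring revisited: Linial for lists. In \emph{DISC}, 2020.

\bibitem{MPX13} G.~L.~Miller, R.~Peng, and S.~C.~Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.

\bibitem{RGHZL22} V.~Rozho\v{n}, C.~Grunau, B.~Haeupler, G.~Zuzic, and J.~Li. Undirected $(1+\eps)$-shortest paths via minor-aggregates: Near-optimal deterministic parallel and distributed algorithms. In \emph{STOC}, 2022.

\bibitem{Match1} Logarithmic-time deterministic distributed maximum matching approximation. Preprint, arXiv:2612.31829.

\bibitem{Match2} Deterministic distributed maximal matching in nearly-logarithmic time. Preprint, arXiv:2612.43798.

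\end{thebibliography}

\end{document}
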